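\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\FB}{\mathbb{F}B}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\se}{\mathsf{e}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}

\begin{document}
\begin{center}
{\Large\bf The ideals of shifted Burnside functors: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Let $K$ be a finite group and $\F$ a
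field of characteristic 0. Bouc proved that the ideals of the shifted Burnside
functor $\FB_K$ correspond to the closed families of $B_K$-groups. We give a
short proof, starting from two classical facts on Burnside algebras. The point
is that the ideal attached to a $B_K$-group has a spanning family whose members
are sent to one another, or to zero, by induction and deflation. The largest
quotient $B_K$-group and the simple subquotients of $\FB_K$ are obtained as
corollaries, and the same proof applies to the restriction of $\FB_K$ to
$p$-groups.\par\medskip
\noindent{\bf AMS Subject classification:} 19A22, 20J15.\par}

\section{Introduction}

Over a field $\F$ of characteristic 0, the subfunctors of the Burnside biset
functor $\FB$ are classified by families of $B$-groups (cf.\ Section~7
of~\cite{double}, or Theorem~5.4.14 of~\cite{book}). This classification
underlies the recent description~\cite{BCR} of the prime ideals of $\FB$, and it
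has an analogue for fibered Burnside functors~\cite{BY}. In~\cite{rel}, Bouc
extended it to the Green biset functor $\FB_K:G\mapsto\FB(G\times K)$, for any
finite group $K$. His main result (Theorem~5.7 of~\cite{rel}) is an isomorphism
between the lattice of ideals of $\FB_K$ and the lattice of \emph{closed} sets
of \emph{$B_K$-groups}. The aim of this note is to give a simpler proof of this
result, stated below as Theorem~\ref{main}.

The argument of~\cite{rel} has three stages. First, the ideals generated by
primitive idempotents are compared, in three computations with factorizations of
bisets (Theorem~3.4, Lemma~3.7 and Theorem~4.1 there). Next, the universal
property of the largest quotient $B_K$-group (Theorem~4.6) is derived from two
identities between the deflation numbers $m_{L,N}$, namely Propositions~5.3.1
and~5.3.3 of~\cite{book}. Finally, this property is used to show that a certain
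span of idempotents is stable under deflation, which determines the ideal
attached to a $B_K$-group (Theorem~5.3).

Calder\'on~\cite{cal} has since treated all Green biset functors with split
semisimple commutative evaluations, with shifted functors among his examples.
His generators are the primitive idempotents killed by proper restrictions and
deflations, and inclusions of ideals are detected by a non-vanishing condition
on idempotents of direct products. To recover Bouc's theorem from the general
one, it remains to identify these generators with $B_K$-groups, and this
condition with the quotient relation.

Here the first stage is reduced to one lemma, by passing to the graph of a
morphism (Lemma~\ref{graph}), and the second stage is removed. Instead of
deflating the idempotents of the span in question, we replace them by a
triangular family of induced elements, on which stability under deflation is
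visible (Theorem~\ref{principal}). The proof of the main theorem uses no identity
between the numbers $m_{L,N}$ and no largest quotient. The only results quoted
are Burnside's theorem on marks and the idempotent formula of Gluck and Yoshida.

The theorems and definitions below are Bouc's, and so is the plan of showing that
the expected span is an ideal. Lemma~\ref{push} is a form of Theorem~5.2.4
of~\cite{book}, with the usual proof. The idea of making a deflation act directly
on the idempotent $e_L^L$, which it kills, comes from the case $K=1$ in
Section~5.4 of~\cite{book}. What we add is the graph argument and the use of the
triangular family over $K$.

The proof of the main theorem ends in Section~5. In Section~6 we deduce the
existence of the largest quotient $B_K$-group and the list of simple subquotients
of $\FB_K$. Section~7 deals with $p$-groups, for which the lattice theorem no
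longer needs a separate proof.

\section{Review of Burnside algebras}

All groups are finite. We fix a group $K$ and a field $\F$ of characteristic 0.

Let $\FB(\Gamma)$ be the Burnside algebra of a group $\Gamma$. For $X\le\Gamma$,
counting $X$-fixed points on $\Gamma$-sets defines a linear form $u\mapsto u(X)$
on $\FB(\Gamma)$, the \emph{mark} at $X$. By Burnside's theorem (cf.\ Chapter~2
of~\cite{book}), marks identify $\FB(\Gamma)$ with the algebra of conjugation
invariant $\F$-valued functions on the subgroups of $\Gamma$. Let $e_X^\Gamma$ be
the characteristic function of the class of $X$. These idempotents form a basis,
and $u\cdot e_X^\Gamma=u(X)e_X^\Gamma$, so an ideal of $\FB(\Gamma)$ is spanned
by those which it contains. The formula of Gluck~\cite{gluck} and
Yoshida~\cite{yoshida} reads
\begin{equation}\label{GY}
e_X^\Gamma=\frac{1}{|N_\Gamma(X)|}\sum_{Y\le X}|Y|\,\mu(Y,X)\,[\Gamma/Y],
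\end{equation}
with $\mu$ the M\"obius function of the subgroup lattice.

For a homomorphism $f:\Gamma\to\Delta$, let $f^*:\FB(\Delta)\to\FB(\Gamma)$ be
restriction along $f$, and let $f_*:\FB(\Gamma)\to\FB(\Delta)$ be given by
$S\mapsto\Delta\times_\Gamma S$. Both are compatible with composition. If $f$ is
an inclusion, then $f_*=\Ind_\Gamma^\Delta$. If $f$ is surjective, then $f_*$ is
deflation, which sends $S$ to its set of $(\Ker f)$-orbits. The following
standard formulas are read off on sets, and extend by linearity:
\begin{gather}
(f^*v)(X)=v\big(f(X)\big),\qquad
(\Ind_X^\Gamma w)(Y)=\sum_{\gamma X\in\Gamma/X,\ Y^\gamma\le X}w(Y^\gamma),
\label{marks}\\
f_*[\Gamma/X]=[\Delta/f(X)],\qquad f_*(u\cdot f^*v)=f_*(u)\cdot v.\label{frob}
\end{gather}

\begin{notation}
For $N\trianglelefteq L$, set
$$m_{L,N}=\frac1{|L|}\sum_{Y\le L,\ YN=L}|Y|\,\mu(Y,L).$$
In particular $m_{L,1}=1$.
\end{notation}

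\begin{lemma}\label{push}
Let $f:\Gamma\to\Delta$ be a homomorphism, let $X\le\Gamma$, and set $X'=f(X)$.
Then
$$e_X^\Gamma=e_X^\Gamma\cdot f^*e_{X'}^\Delta\qquad\text{and}\qquad
f_*e_X^\Gamma=\frac{|N_\Delta(X'):X'|}{|N_\Gamma(X):X|}\;
m_{X,X\cap\Ker f}\;e_{X'}^\Delta.$$
\end{lemma}

\begin{proof}
The first equality holds because $f^*e_{X'}^\Delta$ has mark 1 at $X$. With
\eqref{frob}, it gives $f_*e_X^\Gamma=f_*(e_X^\Gamma)\cdot e_{X'}^\Delta$, so we
only need the mark of $f_*e_X^\Gamma$ at $X'$. For $Y\le X$, the mark of
$\Delta/f(Y)$ at $X'$ is $|N_\Delta(X'):X'|$ if $f(Y)=X'$, that is if
$Y(X\cap\Ker f)=X$, and is 0 otherwise. Now apply $f_*$ to~\eqref{GY}.
\end{proof}

The shifted Burnside functor has values $\FB_K(G)=\FB(G\times K)$. Given a
homomorphism $f:G\to H$, we write $f$ also for $f\times\Id_K$, which defines maps
$f_*$ and $f^*$ between $\FB_K(G)$ and $\FB_K(H)$. They are the actions of the two
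bisets defined by the graph of $f$. Conversely, a transitive biset
$(H\times G)/W$ acts as $q_*r^*$, where $q:W\to H$ and $r:W\to G$ are the
projections. The product of the Green functor $\FB_K$ is
$u\times v=q^*u\cdot r^*v$, where now $W=H\times G$, and for $G=H$ the product
$u\cdot v$ is the restriction of $u\times v$ along the diagonal of $G$. Therefore
\emph{an ideal $I$ of $\FB_K$ is the same thing as a family of ideals $I(G)$ of
the algebras $\FB_K(G)$ which is stable under all the maps $f^*$ and $f_*$.}

\section{Comparing idempotents}

\begin{definition}
A \emph{group over $K$} is a group $L$ together with a homomorphism
$\varphi_L:L\to K$. A \emph{morphism} $s:M\to L$ of groups over $K$ is a
homomorphism such that $\varphi_L\circ s=i\circ\varphi_M$ for some inner
automorphism $i$ of $K$. If there is a surjective morphism from $M$ to $L$, we
write $M\onto L$ and call $L$ a \emph{quotient} of $M$.
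\end{definition}

Up to isomorphism, the quotients of $M$ are the groups $M/N$, with
$N\trianglelefteq M$ and $N\le\Ker\varphi_M$, endowed with the induced map to
$K$. A subgroup of $G\times K$ is always regarded as a group over $K$ through the
second projection. Conjugate subgroups are then isomorphic over $K$, and each
homomorphism $f:G\to H$ induces a surjective morphism $X\to f(X)$, for every
$X\le G\times K$.

\begin{lemma}\label{graph}
Let $X\le G\times K$ and $Y\le H\times K$, and let $s:X\to Y$ be a surjective
morphism. Then the ideal of $\FB_K$ generated by $e_X^{G\times K}$ is contained
in the ideal generated by $e_Y^{H\times K}$. They are equal if
$m_{X,\Ker s}\ne0$.
\end{lemma}

\begin{proof}
If $s$ is induced by a homomorphism $G\to H$, the two assertions follow from the
two equalities of Lemma~\ref{push}.

In general, we may compose $s$ with conjugation by an element of $1\times K$, as
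this changes neither $e_Y^{H\times K}$ nor $\Ker s$. So we may assume that $s$
preserves the coordinate in $K$. Consider the subgroup
$$W=\{(g,h,k)\mid (g,k)\in X,\ s(g,k)=(h,k)\}$$
of $(G\times H)\times K$. The projection $G\times H\to G$ induces an isomorphism
$\alpha:W\to X$, and the projection $G\times H\to H$ induces
$s\circ\alpha:W\to Y$. Since $m_{W,\Ker\alpha}=1$ and
$m_{W,\Ker(s\circ\alpha)}=m_{X,\Ker s}$, it suffices to apply the first case to
these two morphisms.
\end{proof}

\begin{notation}
For a group $L$ over $K$, let
$\widehat L=\{(l,\varphi_L(l))\mid l\in L\}\le L\times K$, and let $\se_L$ be the
ideal of $\FB_K$ generated by $e_{\widehat L}^{L\times K}$.
\end{notation}

As $\widehat L\cong L$ over $K$, the following are special cases of
Lemma~\ref{graph}.

\begin{corollary}\label{compare}
\leavevmode
\begin{enumerate}
\item If $X\le G\times K$, then $e_X^{G\times K}$ generates $\se_X$.
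\item If $s:M\to L$ is a surjective morphism, then $\se_M\subseteq\se_L$, with
equality if $m_{M,\Ker s}\ne0$.
\end{enumerate}
\end{corollary}

\section{The ideal of a $B_K$-group}

\begin{definition}
A group $L$ over $K$ is a \emph{$B_K$-group} if $m_{L,N}=0$ whenever
$1\ne N\trianglelefteq L$ and $N\le\Ker\varphi_L$.
\end{definition}

\begin{lemma}\label{exists}
Every group $M$ over $K$ has a quotient $L$ which is a $B_K$-group and satisfies
$\se_L=\se_M$.
\end{lemma}

\begin{proof}
Take a quotient $L$ of least order such that $\se_L=\se_M$. It is a $B_K$-group by
Assertion~2 of Corollary~\ref{compare}.
\end{proof}

\begin{theorem}\label{principal}
Let $L$ be a $B_K$-group. For every group $G$, the space $\se_L(G)$ is spanned by
the idempotents $e_X^{G\times K}$ such that $X\onto L$.
\end{theorem}

\begin{proof}
Let $E(G)$ be the span of these idempotents. It is an ideal of the algebra
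$\FB_K(G)$, consisting of the elements $u$ for which $u(X)\ne0$ implies
$X\onto L$. We have $E(G)\subseteq\se_L(G)$ by Corollary~\ref{compare}, and $E(L)$
contains the generator of $\se_L$. So it suffices to show that $E$ is stable under
$f^*$ and $f_*$, for any homomorphism $f:G\to H$.

If $v\in E(H)$ and $(f^*v)(X)=v(f(X))\ne0$, then $X\onto f(X)\onto L$. This
settles the case of $f^*$. To deal with $f_*$, we attach to each subgroup
$X\le G\times K$ and each surjective morphism $b:X\to L$ the element
$$t_{X,b}=\Ind_X^{G\times K}\,b^*e_L^L\ \in\ \FB_K(G).$$
Here $e_L^L$ lies in the ordinary Burnside algebra $\FB(L)$.

\smallskip\noindent
\emph{The elements $t_{X,b}$ span $E(G)$.} By \eqref{marks}, the mark of $t_{X,b}$
at $Y$ is the number of cosets $\gamma X$ such that $Y^\gamma\le X$ and
$b(Y^\gamma)=L$. This number is positive for $Y=X$. If it is non zero, then $Y$ is
conjugate to a subgroup of $X$, and $Y\cong Y^\gamma\onto L$. Hence $t_{X,b}$ is
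a non zero multiple of $e_X^{G\times K}$, plus a linear combination of idempotents
$e_Y^{G\times K}\in E(G)$ with $|Y|<|X|$. The claim follows by induction on $|X|$.

\smallskip\noindent
\emph{The map $f_*$ sends $t_{X,b}$ to zero or to some $t_{X',b'}$.} Set $X'=f(X)$,
let $s:X\to X'$ be induced by $f$, and set $N=b(\Ker s)$. Then
$N\trianglelefteq L$ since $b$ is surjective, and $N\le\Ker\varphi_L$ since
$\Ker s\le\Ker\varphi_X$. Let $\pi:L\to L/N$ be the projection, and define
$b':X'\to L/N$ by $b'\circ s=\pi\circ b$. This is a surjective morphism over $K$,
because $\pi\circ b$ is one and $\varphi_{X'}\circ s=\varphi_X$. Moreover
$$s_*\,b^*=b'^{\,*}\,\pi_*\,,$$
as both sides send an $L$-set to its set of $N$-orbits, with $s(x)$ acting as
$b(x)$. Thus
$$f_*t_{X,b}=\Ind_{X'}^{H\times K}\,s_*\,b^*e_L^L
=\Ind_{X'}^{H\times K}\,b'^{\,*}\,\pi_*e_L^L.$$
If $N=1$, this is $t_{X',b'}$. If $N\ne1$, then $m_{L,N}=0$ since $L$ is a
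$B_K$-group, so $\pi_*e_L^L=0$ by Lemma~\ref{push}.

\smallskip
The two claims give $f_*E(G)\subseteq E(H)$.
\end{proof}

\section{The lattice of ideals}

\begin{notation}
Let $\CB_K$ be a set of representatives of the isomorphism classes of
$B_K$-groups. A subset $\CP$ of $\CB_K$ is \emph{closed} if it contains each
$M\in\CB_K$ such that $M\onto L$ for some $L\in\CP$.
\end{notation}

\begin{theorem}[Bouc]\label{main}
The maps
$$I\mapsto\CP_I=\{L\in\CB_K\mid\se_L\subseteq I\}\qquad\text{and}\qquad
\CP\mapsto I_\CP=\sum_{L\in\CP}\se_L$$
are mutually inverse isomorphisms between the lattice of ideals of $\FB_K$ and the
lattice of closed subsets of $\CB_K$. These lattices are completely distributive.
\end{theorem}

\begin{proof}
Let $I$ be an ideal. The set $\CP_I$ is closed, by Corollary~\ref{compare}. Each
$I(G)$ is spanned by idempotents $e_X^{G\times K}$, and by Corollary~\ref{compare}
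and Lemma~\ref{exists}, each of them generates an ideal $\se_L$ with $L\in\CB_K$.
Then $L\in\CP_I$, and it follows that $I=I_{\CP_I}$.

Let $\CP$ be closed, and let $M\in\CB_K$ satisfy $\se_M\subseteq I_\CP$. Some
element of $I_\CP(M)$ has a non zero mark at $\widehat M$, hence so does some
element of $\se_L(M)$, for some $L\in\CP$. Theorem~\ref{principal} gives
$M\cong\widehat M\onto L$, so $M\in\CP$. Thus $\CP_{I_\CP}\subseteq\CP$, and the
reverse inclusion is clear.

Both maps preserve inclusions, so they are isomorphisms of lattices. Complete
distributivity holds because arbitrary unions and intersections of closed subsets
are closed.
\end{proof}

\section{Largest quotients and simple subquotients}

By Corollary~\ref{compare} and Theorem~\ref{principal}, if $L$ is a $B_K$-group
and $M$ is any group over $K$, then
\begin{equation}\label{order}
\se_M\subseteq\se_L\iff M\onto L.
\end{equation}
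Also, Lemma~\ref{push} gives $\pi_*e_M^M=m_{M,Q}\,e_{M/Q}^{M/Q}$ for the projection
$\pi:M\to M/Q$. Composing two projections, we recover the identity
\begin{equation}\label{mult}
m_{M,P}=m_{M,Q}\,m_{M/Q,P/Q}
\end{equation}
for normal subgroups $Q\le P$ of $M$.

\begin{corollary}[cf.\ Corollary~4.9 of~\cite{rel}]\label{beta}
Let $M$ be a group over $K$.
\begin{enumerate}
\item Up to isomorphism, there is a unique $B_K$-group $\beta_K(M)$ such that
$\se_{\beta_K(M)}=\se_M$. It is a quotient of $M$, and every $B_K$-group which is
a quotient of $M$ is a quotient of $\beta_K(M)$.
\item If $Q\trianglelefteq M$ is maximal subject to $Q\le\Ker\varphi_M$ and
$m_{M,Q}\ne0$, then $M/Q\cong\beta_K(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{exists} provides such a $B_K$-group among the quotients of $M$. The rest
of Assertion~1 follows from \eqref{order}, since two groups over $K$ which are
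quotients of each other are isomorphic. In Assertion~2, the group $M/Q$ is a
$B_K$-group by \eqref{mult}, and $\se_{M/Q}=\se_M$ by Corollary~\ref{compare}.
\end{proof}

\begin{corollary}[cf.\ Theorem~6.1 and Corollary~6.3 of~\cite{rel}]
For $L\in\CB_K$, the ideal $\se_L$ has a largest proper subideal $\se_L^0$. The
simple $\FB_K$-modules $S_L=\se_L/\se_L^0$ are pairwise non isomorphic, and every
simple subquotient of $\FB_K$ is isomorphic to one of them. The idempotents
$e_X^{G\times K}$ with $\beta_K(X)\cong L$, for $X$ up to conjugacy, map to a basis
of $S_L(G)$.
\end{corollary}

\begin{proof}
By \eqref{order}, the ideal $\se_L$ corresponds to $\{M\in\CB_K\mid M\onto L\}$.
Removing $L$ from this set gives its largest proper closed subset, whence
$\se_L^0$. An idempotent $e_X^{G\times K}$ lies in $\se_L(G)$ but not in
$\se_L^0(G)$ exactly when it generates $\se_L$, that is, when $\beta_K(X)\cong L$.
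This gives the basis. It also shows that $e_X^{G\times K}\cdot S_L(G)\ne0$ if and
only if $\beta_K(X)\cong L$, so the module $S_L$ determines $L$. Finally, if $I/I'$
is a simple subquotient, choose $L\in\CP_I\setminus\CP_{I'}$. The map
$\se_L\to I/I'$ is non zero, hence surjective with kernel $\se_L^0$.
\end{proof}

\section{The case of $p$-groups}

Let $p$ be a prime, and let $\FB_K^{(p)}$ be the restriction of $\FB_K$ to
$p$-groups; the group $K$ is still arbitrary. Write $L^{[p]}=L/O^p(L)$ for the
largest factor group of $L$ which is a $p$-group, and $d(L)$ for the minimal number
of generators of $L^{[p]}$.

\begin{notation}
Let $\CD$ be the class of groups $L$ over $K$ with $O^p(L)\cap\Ker\varphi_L=1$, and
set $\CB_K^{(p)}=\CB_K\cap\CD$. For $L\in\CD$, let $\widetilde L\cong L$ be the
image of $L$ in $L^{[p]}\times K$, and let $\se_L^{(p)}$ be the ideal of
$\FB_K^{(p)}$ generated by $e_{\widetilde L}^{L^{[p]}\times K}$.
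\end{notation}

If $G$ is a $p$-group, every subgroup $X$ of $G\times K$ lies in $\CD$, since
$O^p(X)\le1\times K$. The class $\CD$ is closed under quotients, since
$O^p(L)N\cap\Ker\varphi_L=N$ for $L\in\CD$ and $N\le\Ker\varphi_L$. So by
Theorem~\ref{principal}, a $B_K$-group $L$ lies in $\CD$ if and only if $\se_L$ is
non zero on some $p$-group. Such groups are called \emph{$p$-persistent}
in~\cite{rel}.

\begin{theorem}[cf.\ Theorem~7.16 of~\cite{rel}]\label{mainp}
Theorem~\ref{main} remains true with $\FB_K^{(p)}$, $\CB_K^{(p)}$ and $\se_L^{(p)}$
in place of $\FB_K$, $\CB_K$ and $\se_L$.
\end{theorem}

\begin{proof}
The proof of Lemma~\ref{graph} evaluates the functor only at $G$, $H$ and
$G\times H$, so this lemma holds for $\FB_K^{(p)}$. With $\widetilde L$ in place of
$\widehat L$, it yields Corollary~\ref{compare} and Lemma~\ref{exists} for the
ideals $\se_L^{(p)}$, where $L\in\CD$. For $L\in\CB_K^{(p)}$, the restriction to
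$p$-groups of the ideal $E$ of Theorem~\ref{principal} is therefore contained in
$\se_L^{(p)}$. It contains the generator of $\se_L^{(p)}$, so the two are equal.
These are the only facts used in the proof of Theorem~\ref{main}.
\end{proof}

\begin{theorem}[cf.\ Theorem~7.19 and Corollary~7.20 of~\cite{rel}]
Up to isomorphism, the members of $\CB_K^{(p)}$ are the subgroups $H$ of $K$, and
the groups $C_p^{\,2-d(H)}\times H$ for $H\le K$ with $d(H)\le1$, mapped to $K$ by
the second projection. Consequently the lattice of ideals of $\FB_K^{(p)}$ is a
finite product of chains, one for each conjugacy class of subgroups $H$ of $K$. This
chain has three elements if $H^{[p]}$ is cyclic, and two otherwise.
\end{theorem}

\begin{proof}
Let $L\in\CD$ and $V=\Ker\varphi_L$. If $V=1$, then $L$ is a $B_K$-group, isomorphic
to a subgroup of $K$. Assume $V\ne1$. Let $R$ be the preimage in $L$ of the Frattini
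subgroup of $L^{[p]}$, so that $L/R\cong C_p^{\,d}$ with $d=d(L)$.

By \eqref{mult}, the group $L$ is a $B_K$-group if and only if $m_{L,Z}=0$ for all
minimal normal subgroups $Z$ of $L$ contained in $V$. As $V$ embeds
$L$-equivariantly in the $p$-group $L^{[p]}$, such a $Z$ is central of order $p$.
The proper subgroups $Y$ with $YZ=L$ are then the kernels of the homomorphisms
$L\to C_p$ which are non trivial on $Z$, and each contributes $-1/p$ to $m_{L,Z}$.
There are none if $Z\le R$, and $p^{d-1}$ otherwise, so that $m_{L,Z}$ equals $1$ or
$1-p^{d-2}$, respectively. Hence $L$ is a $B_K$-group if and only if $V\cap R=1$ and
$d=2$.

The products in the statement lie in $\CD$ and satisfy these two conditions.
Conversely, if the conditions hold, let $H$ be the preimage in $L$ of a complement of
$VR/R$ in $L/R$. Then $L=V\times H$, the map $\varphi_L$ embeds $H$ in $K$, and $V$
is elementary abelian of rank $2-d(H)$.

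Finally, if $M\onto L$, the images of $M$ and $L$ in $K$ are conjugate. So the poset
$\CB_K^{(p)}$ is a disjoint union of chains indexed by the conjugacy classes of
subgroups $H$ of $K$, with two elements if $d(H)\le1$ and one element otherwise. The
last assertions now follow from Theorem~\ref{mainp}.
\end{proof}

\end{document}
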